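\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm,mathrsfs,cite,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\scrP}{\mathscr{P}}
\newcommand{\Phat}{\hat{\mathscr{P}}}
\newcommand{\MS}{\mathscr{M}(\Sigma)}
\newcommand{\MZ}{\mathscr{M}^{\circ}(\Sigma)}
\newcommand{\MP}{\mathscr{M}_{+}(\Sigma)}
\newcommand{\MOne}{\mathscr{M}^{1}_{+}(\Sigma)}
\newcommand{\VS}{\mathscr{V}(\Sigma)}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Cone}{\operatorname{Cone}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Entropy and Thermodynamic Temperature from the Kelvin-Planck Second Law by Finite-Dimensional Least Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
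\maketitle

\begin{abstract}
Feinberg and Lavine proved that a thermodynamical theory obeys the Kelvin-Planck Second Law exactly when there are continuous entropy and temperature functions of the local state for which every process satisfies the Clausius-Duhem inequality. This note proves their theorem, for every compact Hausdorff state space, without the Hahn-Banach Theorem, the theory of locally convex spaces, or a description of the dual of the process space. By compactness, finitely many functions of state suffice to distinguish the admitted processes from the forbidden ones. Entropy and reciprocal temperature are then written down as linear combinations of those functions, with coefficients given by the residual of a Euclidean least-squares problem.
\end{abstract}

\tableofcontents

\section{Introduction}

According to Kelvin and Planck, no body can go through a cycle in which it takes in heat and gives none back. Continuum physics usually works with a Second Law that looks quite different, the Clausius-Duhem inequality
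\begin{equation}\label{eq:informal}
\text{final entropy}\;-\;\text{initial entropy}\;\geq\;\int\frac{dq}{T}.
\end{equation}
The first statement is a prohibition, and it concerns cycles alone. The second applies to all processes, however far from equilibrium, and involves two quantities about which the first is silent. To pass from one to the other, those quantities must be constructed.

Feinberg and Lavine \cite{FL1} gave both statements a precise form and proved them equivalent. They regard a process as a vector in a space of pairs of measures. Using the Hahn-Banach Theorem, they separate the admitted vectors from the forbidden ones by a continuous linear functional. A representation theorem then converts the functional into two functions of state.

The purpose here is to reach the same conclusion with less. The idea is to \emph{try to violate the Second Law and measure the shortfall}. Finitely many measurements are enough to show that every attempt fails, so the shortfall can be recorded as a vector in Euclidean space. Take the shortest such vector. Because running a little more of an admitted process cannot shorten it, we get \eqref{eq:informal}. Because aiming a little more at pure heat absorption in any one state cannot shorten it, we get the positivity of $T$.

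\section{Some Background}

The theorem in question is the main result of \cite{FL1}. It extends earlier work of Feinberg and Lavine on cyclic processes \cite{FL83} and on process sets assumed to be convex cones \cite{FL86}. \v{S}ilhav\'{y} \cite{Sil} independently used separation to derive an absolute temperature from an empirical one. Uniqueness and hotness are studied in \cite{FL2}. The latest treatment known to me is the 2026 review \cite{FL26}, where existence (Theorem 6.1) is again drawn from the Hahn-Banach Theorem. That argument is the simplest earlier proof I know of, and Remark \ref{rem:compare} compares it with the present one.

\begin{rem}
The framework and the theorem below belong to Feinberg and Lavine. So do the proof of the easy implication and the idea of normalizing the forbidden heating measures to obtain a compact set.
\end{rem}

\begin{rem}
Both techniques used here are established ones. The shortest-vector argument is the classical way to separate convex sets in Euclidean space; von Neumann and Morgenstern \cite[\S 16]{vNM}, for example, use it on the way to the minimax theorem. Reducing a separation problem to finite dimensions is also familiar. Humphreys and Simpson \cite{HS} do so by a compactness argument in separable Banach spaces, and Keimel \cite{Kei} makes such a reduction for weak upper topologies on cones. The contribution of this note is to arrange these techniques so that they deliver entropy and temperature directly, with no general separation or duality theorem in between.
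\end{rem}

\section{Thermodynamical Theories}

This section and the next recall the setting of \cite{FL1}, where the physical motivation can be found.

\subsection{State Spaces and Processes}

The possible states of a material point form a compact Hausdorff space $\Sigma$. Write $\MS$ for the real vector space of finite signed regular Borel measures on $\Sigma$. Within it, $\MZ$ consists of the measures of total mass zero, $\MP$ of the non-negative measures, and $\MOne$ of the probability measures. The Dirac measure at $\sigma$ is $\delta_\sigma$.

A process is recorded as a pair $p=(\Delta m,q)$ in
\[
\VS:=\MZ\oplus\MS .
\]
For a Borel set $\Lambda$ of states, $\Delta m(\Lambda)$ is the net gain in the mass of material whose state lies in $\Lambda$, and $q(\Lambda)$ is the net heat that such material receives from outside the body. A process is \emph{cyclic} when $\Delta m=0$.

The topology of $\VS$ is the weak-star topology in each factor. It is convenient to describe it as follows. For a continuous map $f:\Sigma\to\R^n$, that is, a finite list of functions of state, define the linear map
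\begin{equation}\label{eq:L}
L_f:\VS\to\R^n\times\R^n,\qquad
L_f(v,w):=\Bigl(\int_\Sigma f\,dv,\ \int_\Sigma f\,dw\Bigr).
\end{equation}
With $|\cdot|$ the Euclidean norm, the sets
\begin{equation}\label{eq:nbhd}
\{x'\in\VS:\ |L_f(x'-x)|<\varepsilon\},
\end{equation}
for all $n$, all such $f$ and all $\varepsilon>0$, form a neighborhood base at $x$. This only restates the definition: a basic weak-star neighborhood involves finitely many test functions in each factor, and they can all be listed as components of one $f$. In particular, every $L_f$ is continuous.

\subsection{Definition of a Thermodynamical Theory}

For $\scrP\subset\VS$ put
\[
\Cone(\scrP):=\{\alpha p:\ \alpha\geq0,\ p\in\scrP\},
\qquad
\Phat:=\cl\Cone(\scrP).
\]

\begin{definition}
A \textbf{thermodynamical theory} is a pair $(\Sigma,\scrP)$ in which $\Sigma$ is a compact Hausdorff space, $\scrP$ is a subset of $\VS$, and the closed cone $\Phat$ is convex.
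\end{definition}

As is implicit in \cite{FL1}, both $\Sigma$ and $\scrP$ are nonempty.

\section{Kelvin-Planck Theories}

A pair $(0,\nu)$ with $\nu$ non-negative and nonzero would describe a cycle that absorbs heat and emits none. The Second Law excludes such pairs, even as limits of rescaled processes.

\begin{definition}
A thermodynamical theory $(\Sigma,\scrP)$ is called a \textbf{Kelvin-Planck theory} when
\begin{equation}\label{eq:KP}
\Phat\cap\bigl(\{0\}\times\MP\bigr)=\{(0,0)\}.
\end{equation}
\end{definition}

\section[Least Squares and the Second Law]{Least Squares and the Existence of Entropy-Temperature Functions of State}

\begin{theorem}[Feinberg and Lavine \cite{FL1}]\label{thm:main}
Let $(\Sigma,\scrP)$ be a thermodynamical theory. Each of these statements implies the other:
\begin{enumerate}[(i)]
\item The Kelvin-Planck condition \eqref{eq:KP} holds.
\item There are continuous functions $\eta:\Sigma\to\R$ and $T:\Sigma\to(0,\infty)$ with
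\begin{equation}\label{eq:CD}
\int_\Sigma\eta\,d(\Delta m)\ \geq\ \int_\Sigma\frac{dq}{T}
\qquad\text{for every }(\Delta m,q)\in\scrP .
\end{equation}
\end{enumerate}
\end{theorem}

The proof needs one textbook fact about measures, which is also used in \cite{FL1}: \emph{when $\Sigma$ is compact Hausdorff, $\MOne$ is weak-star compact}. Its derivation is recalled in the Appendix.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (i).

\smallskip
\emph{Step 1: Finitely many functions of state suffice.}
For each continuous $f:\Sigma\to\R^n$ the set
\[
U_f:=\{\nu\in\MOne:\ L_f(0,\nu)\notin\cl L_f(\Phat)\}
\]
is open in $\MOne$. These sets cover $\MOne$, since by (i) each $(0,\nu)$ has a neighborhood \eqref{eq:nbhd} that misses the closed set $\Phat$. Choose a finite subcover $U_{f_1},\dots,U_{f_k}$ and join the lists into $f:=(f_1,\dots,f_k)$. Because $|L_fx|\geq|L_{f_j}x|$ for all $x$, the set $U_f$ contains every $U_{f_j}$ and so is all of $\MOne$. Thus, in Euclidean space, the compact convex set $B$ and the closed convex cone $C$ given by
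\[
B:=L_f\bigl(\{0\}\times\MOne\bigr),\qquad C:=\cl L_f(\Phat)
\]
are disjoint.

\smallskip
\emph{Step 2: The shortest residual gives $\eta$ and $T$.}
Choose $b\in B$ and $c\in C$ to minimize $|b-c|$, as is possible because $B$ is compact and $C$ is closed. Put
\[
z=(z_1,z_2):=b-c\neq0 .
\]
For $y$ in the convex set $B-C$ and $0<t\leq1$, minimality gives $|z+t(y-z)|^2\geq|z|^2$. Expanding, dividing by $t$, and letting $t\to0$, we find
\begin{equation}\label{eq:key}
z\cdot y\ \geq\ |z|^2\qquad\text{for all }y\in B-C .
\end{equation}
First take $y=L_f(0,\delta_\sigma)-0=(0,f(\sigma))$. This shows that $z_2\cdot f(\sigma)\geq|z|^2>0$ for every $\sigma\in\Sigma$. Hence the formulas
\begin{equation}\label{eq:pair}
\eta(\sigma):=-\,z_1\cdot f(\sigma),\qquad
T(\sigma):=\frac{1}{z_2\cdot f(\sigma)}
\end{equation}
define continuous functions, with $T$ positive. Next, for $p=(\Delta m,q)\in\scrP$, take $y=b-(c+L_fp)=z-L_fp$. This is allowed because the convex cone $C$ is closed under addition. Now \eqref{eq:key} reads
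\[
0\ \leq\ -\,z\cdot L_fp\ =\ \int_\Sigma\eta\,d(\Delta m)-\int_\Sigma\frac{dq}{T},
\]
which is (ii).

\smallskip
Conversely, assume (ii). The pairs $(v,w)\in\VS$ with $\int\eta\,dv\geq\int dw/T$ form a closed cone that contains $\scrP$, and hence $\Phat$. If $(0,\nu)\in\Phat$ with $\nu\in\MP$, then
$0\geq\int d\nu/T\geq\nu(\Sigma)/\max T$, so $\nu=0$. Since $(0,0)\in\Phat$, this is (i).
\end{proof}

\begin{rem}[\emph{What has been simplified}]\label{rem:compare}
The proof in \cite{FL1} that (i) implies (ii) quotes four results:
\begin{enumerate}[(a)]
\item $\MOne$ is weak-star compact.
\item $\VS$ is a locally convex Hausdorff topological vector space.
\item In such a space, a closed convex set and a compact convex set disjoint from it can be strictly separated by a continuous linear functional.
\item Every continuous linear functional on $\MZ\oplus\MS$ is integration against a pair of continuous functions.
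\end{enumerate}
That proof is brief because (c) does the work. The usual proof of (c) requires the one-dimensional extension lemma, Zorn's lemma, the Minkowski functional of an open convex set, and a passage from open sets to compact ones.

The proof above keeps (a) and drops (b), (c) and (d). Their place is taken by a finite subcover and the expansion of a square. No separation, minimax or Farkas-type theorem is quoted, even in finite dimensions.

Nor has the work been moved into (a), which says nothing about processes or convexity. Indeed, the covering argument of Step 1 is valid when $\Phat$ is not convex, whereas the theorem is then false. On a two-point state space the processes $(0,2\delta_1-\delta_2)$ and $(0,2\delta_2-\delta_1)$ form a set satisfying \eqref{eq:KP}, yet adding their inequalities \eqref{eq:CD} would give $1/T(1)+1/T(2)\leq0$.
\end{rem}

Once $f$ is fixed, the construction involves no further choice, because a convex subset of Euclidean space has at most one shortest vector. In the simplest case it returns a familiar answer.

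\begin{example}[\emph{A heat engine with two states}]
Let $\Sigma=\{1,2\}$, and let $\scrP$ consist of the single cycle $(0,Q_1\delta_1-Q_2\delta_2)$, where $Q_1>Q_2>0$. Take $f(1)=(1,0)$ and $f(2)=(0,1)$. The first components of $B$ and $C$ vanish, so $\eta=0$. In the second component, $B$ is the segment of points $(s,1-s)$ with $0\leq s\leq1$, and $C$ is the ray through $(Q_1,-Q_2)$.

Put $N^2=Q_1^2+Q_2^2$. The distance from $(s,1-s)$ to the line containing $C$ is $(sQ_2+(1-s)Q_1)/N$. It is least at $s=1$, and there the foot of the perpendicular lies in $C$. Therefore
\[
z_2=(1,0)-\frac{Q_1}{N^2}\,(Q_1,-Q_2)=\frac{Q_2}{N^2}\,(Q_2,Q_1),
\]
and \eqref{eq:pair} gives Kelvin's ratio $T(1)/T(2)=Q_1/Q_2$.
\end{example}

\begin{rem}[\emph{Smoothness}]
Formula \eqref{eq:pair} shows that $\eta$ and $1/T$ inherit the regularity of the test functions. Let $\mathscr{A}$ be any vector space of continuous functions on $\Sigma$, and allow in \eqref{eq:nbhd} only those $f$ whose components lie in $\mathscr{A}$. If \eqref{eq:KP} holds with the closure taken in this coarser topology, the same proof yields $\eta$ and $1/T$ in $\mathscr{A}$. This includes the $C^k$ version of the theorem noted in \cite{FL1}.
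\end{rem}

\section{Concluding Remarks}

The proof divides the existence theorem into a topological part and an elementary geometric one. Compactness shows that a theory which obeys the Kelvin-Planck law can be seen to obey it through finitely many functions of state. Convexity then shows that the closest approach to a violation, measured through those functions, determines an entropy and a temperature.

The two steps work unchanged if $\{0\}\times\MOne$ is enlarged to any compact convex subset of $\VS$ that misses $\Phat$. By \eqref{eq:key}, the resulting pair also satisfies $\int\eta\,dv<\int dw/T$ for every $(v,w)$ in the larger set. So the argument also supplies the separation lemma on which the study of hotness in \cite[\S 3]{FL2} is based.

\section*{Appendix: The Compactness of $\MOne$}
\addcontentsline{toc}{section}{Appendix: The Compactness of $\MOne$}

The standard argument is included to make plain that it invokes no separation or extension of linear functionals. It uses the Riesz theorem in the following form \cite[Theorems 2.14 and 2.17]{Rud}: if $\Sigma$ is compact Hausdorff, every positive linear functional on $C(\Sigma,\R)$ is integration against exactly one member of $\MP$.

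By Tychonoff's theorem, the product
\[
X:=\prod_{\varphi\in C(\Sigma,\R)}[\min\varphi,\ \max\varphi]
\]
is compact. The points of $X$ that depend linearly on $\varphi$ form a closed subset $Y$, and each of them is a positive linear functional sending $1$ to $1$. By the Riesz theorem, the map $\nu\mapsto(\int\varphi\,d\nu)_\varphi$ is a bijection of $\MOne$ onto $Y$. By the definition of the weak-star topology, it is a homeomorphism. Hence $\MOne$ is compact.

Tychonoff's theorem relies on a form of the axiom of choice, so no claim is made that the proof for general $\Sigma$ avoids that axiom.

\end{document}
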